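\documentclass{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbb{A}}
\newcommand\Qbar{\overline{\mathbb{Q}}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\lam{\lambda}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{On the genus of character varieties of two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find an explicit formula for the arithmetic genus of the $\SL_2(\C)$- and $\PSL_2(\C)$-character varieties of every two-bridge knot. We prove that, outside an explicit class of knots whose groups map onto torus knot groups, these curves are generically smooth and irreducible, so that the formula gives their geometric genus. This holds for all but finitely many members of any family obtained by twisting the last twist region, and for almost all knots with any given number of twist regions. For long twist regions, the ratio of the genus to the determinant recovers the hyperbolic volume.
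\end{abstract}

\maketitle

\section{Introduction}

The characters of the nonabelian representations of a knot group in $\SL_2(\C)$ form an affine algebraic set $X(K)$. Those in $\PSL_2(\C)$ form a quotient $Y(K)$ of it. These sets have been a basic tool in $3$-manifold topology since the work of Culler and Shalen \cite{CS}, but little is known about their geometry. For a two-bridge knot both are plane curves, defined by a polynomial of Riley \cite{Ril}. Macasieb, Petersen and van Luijk \cite{MPV} computed their genus for the double twist knots $J(k,l)$. They found a smooth model in $\mathbb{P}^1\times\mathbb{P}^1$ whose two coordinates belong to the two twist regions. For general two-bridge knots, to our knowledge, only bounds on the genus were known; see \cite{PR} and \cite{Ben}.

In this paper we allow any number of twist regions. Let $K=K(p,q)$ be a two-bridge knot, with determinant $p\geq 3$ and $0<q<p$. An \emph{expansion} of $q/p$ of length $j$ is an expression
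\begin{equation}\label{expansion}
\frac qp=n_0+\cfrac{1}{n_1-\cfrac{1}{\cdots-\cfrac1{n_j}}}
\end{equation}
with integers $n_i$. We write $K=K(n_1,\dots,n_j)$. This knot has a diagram with $j$ twist regions, of $|n_1|,\dots,|n_j|$ crossings, and $K(k,l)$ is $J(k,l)$ up to mirror image. The expansion is \emph{reduced} if $|n_i|\geq2$ for all $i\geq1$.

Our formula uses the following data. Let $\gamma$ be the Seifert genus of $K$. Let $q/p=[0;a_1,\dots,a_t]$ be the ordinary continued fraction, with $a_i\geq1$. Let $P_i$ and $Q_i$ be the numerators of $[a_1;\dots,a_{i-1}]$ and $[a_{i+1};\dots,a_t]$, with $P_1=Q_t=1$. Finally, define $\nu$ by
\[
2\nu+2=\sum\ \prod_{i\text{ odd}}(|n_i|-1)+\sum\ \prod_{i\geq 2\text{ even}}(|n_i|-1).
\]
The first sum runs over the reduced expansions of $q/p$ with $n_2,n_4,\dots$ even, and the second over those with $n_1,n_3,\dots$ even.

By the \emph{arithmetic genus} of a reduced affine curve we mean that of its completion that is smooth at infinity. It equals $1+\sum(g_i-1)+\delta$, where the $g_i$ are the geometric genera of the components and $\delta$ is the sum of the delta invariants of the singular points of the affine curve.

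\begin{theorem}\label{mainone}
For every two-bridge knot $K$, the arithmetic genera of $X(K)$ and $Y(K)$ are
\begin{align*}
g_X&=\frac14\Big((t-1)p+\sum_{i=1}^t(a_i-2)P_iQ_i+5-6\gamma\Big),\\
g_Y&=\frac14\Big(2g_X+2-\frac{p-1}2-\nu\Big).
\end{align*}
\end{theorem}

For $q/p=[0;2m,2n]$ we have $\gamma=1$ and $\nu=2m+2n-2$. This gives $g_X=3mn-m-n$ and $g_Y=(m-1)(n-1)$, in agreement with \cite{MPV}. For the knot $7_4$, with $q/p=[0;3,1,3]$, we get $g_X=7$. In that case there are two components, of genus $1$ and $3$, and $\delta=4$.

To pass to the geometric genus, one has to control the singular points. There is one visible source of them. Call a sequence $(n_1,\dots,n_j)$ \emph{toral} if $j$ is odd, the entries $n_2,n_4,\dots$ are even, and $d=\gcd(n_1,n_3,\dots,n_j)$ is at least $3$. Call $K$ toral if it has a reduced expansion that is toral. Its group then maps onto the group of the $(2,d)$-torus knot \cite{ORS}, so $X(K)$ is reducible if $K$ is hyperbolic. Our main results say that generically nothing else happens.

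\begin{theorem}\label{maintwo}
Fix $j\geq2$ and integers $n_1,\dots,n_{j-1}$ with $|n_i|\geq2$. For all but finitely many $n_j$ for which $K=K(n_1,\dots,n_j)$ is a knot, either $K$ is toral, or $X(K)$ and $Y(K)$ are smooth and irreducible, of geometric genus $g_X$ and $g_Y$.
\end{theorem}

\begin{theorem}\label{mainthree}
Fix $j\geq2$. Consider the sequences $(n_1,\dots,n_j)$ with $2\leq|n_i|\leq M$ that are not toral and define a knot $K$. For all but $O(M^{j-1/3})$ of them, $X(K)$ and $Y(K)$ are smooth and irreducible, of geometric genus $g_X$ and $g_Y$.
\end{theorem}

The number of sequences considered in Theorem \ref{mainthree} has order $M^j$. The two-bridge knots of Seifert genus $\gamma$ are those given by $2\gamma$ nonzero even integers, and such a sequence is never toral. So for every $\gamma$ we obtain the genus of the canonical component for almost all two-bridge knots of Seifert genus $\gamma$. Theorem \ref{maintwo} allows arbitrarily many short twist regions. A hyperbolic two-bridge knot of prime determinant is not toral, so by Dirichlet's theorem on primes, the fractions $q/p$ for which $g_X$ and $g_Y$ are the geometric genera are dense in $[0,1]$.

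The genus also turns out to see the geometry of the complement. Let $v_8$ be the volume of the regular ideal octahedron.

\begin{corollary}\label{volume}
Fix $t\geq2$. Let $K$ run through knots with $q/p=[0;a_1,\dots,a_t]$ and $\min a_i\to\infty$ for which $X(K)$ is smooth. Then the geometric genus of $Y(K)$ satisfies
\[
\lim\ 8v_8\,\frac{g(Y(K))}{\det K}=\lim\ \mathrm{vol}(S^3\setminus K).
\]
\end{corollary}

We do not determine the singular points for every knot. Some exceptions other than the toral knots are necessary, as the knots $J(l,l)$ of \cite{MPV} show, and our proofs do not make the exceptional sets explicit. In particular we leave the following open.

\begin{question}
Is $X(K)$ smooth for almost all two-bridge knots, ordered by determinant?
\end{question}

We use the description of $Y(K)$ by traces on the Farey graph given by Chesebro \cite{Che}. The labelling of ideal points by continued fractions and roots of unity is due to Ohtsuki \cite{Oht}; we derive it again because we need a version with a parameter. The function whose poles we count is, up to simple factors, the adjoint torsion \cite{Yoon}. The idea of relating the genus to the behaviour of the torsion at ideal points is due to B\'enard \cite{Ben}.

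Smoothness is proved by arithmetic means, but not by the $p$-adic method of \cite{MPV}. Heights were applied to Dehn filling by Jeon \cite{Jeon} and by March\'e and Maurin \cite{MM}, and Lemma \ref{onevar} below is a variant of the theorem in \cite{MM} on tangencies between a curve and subtori. The new argument is the one for Theorem \ref{mainthree}, where all twist regions vary. At a singular point, the eigenvalues attached to the twist regions have small height. Bilu's equidistribution theorem then makes the integers $n_i$ behave as indeterminates over these eigenvalues. A discrete Green's identity shows that this is incompatible with a singularity.

In \S\ref{prelim} we recall the model for the character varieties and collect facts on continued fractions and heights. In \S\ref{recursion} we describe the model along an expansion, and in \S\ref{ideal} we find its ideal points. Smoothness and irreducibility are treated in \S\ref{smooth}. The three theorems are proved in \S\ref{genera}, and Corollary \ref{volume} in \S\ref{volumes}.

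\section{Preliminaries}\label{prelim}

Define polynomials $f_n$ and $T_n$ by
\[
f_n(\lam+\lam^{-1})=\frac{\lam^n-\lam^{-n}}{\lam-\lam^{-1}},\qquad T_n(\lam+\lam^{-1})=\lam^n+\lam^{-n}.
\]
Then $T_n^2-(u^2-4)f_n^2=4$, and
\begin{equation}\label{chebder}
T_n'=nf_n,\qquad (u^2-4)f_n'=nT_n-uf_n.
\end{equation}
For $n\neq0$, the polynomial $f_n$ has $|n|-1$ roots, all simple and different from $\pm2$. It vanishes at $0$ exactly when $n$ is even.

\subsection{Character varieties of two-bridge knot complements}\label{model}

A \emph{Markoff map} is an even function $\phi$ on the primitive vectors of $\Z^2$ such that
\begin{equation}\label{markoff}
\phi(v+v')+\phi(v-v')=\phi(v)\phi(v')
\end{equation}
for every basis $(v,v')$. These are the traces of the primitive elements under a representation of the free group of rank two in $\SL_2(\C)$; see \cite{Bow}, \cite{Che}. For any basis, the functions
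\[
u=\phi(v),\qquad u'=\phi(v'),\qquad w=\phi(v+v')-\phi(v-v')
\]
identify the set of Markoff maps with $\A^3$. The function $\kappa$ defined by
\begin{equation}\label{kappa}
w^2=(u^2-4)(u'^2-4)-4\kappa
\end{equation}
is $2$ minus the trace of the commutator, so it does not depend on the basis.

Each homomorphism $\eps\colon\Z^2\to\{\pm1\}$ acts by the \emph{sign change} $\phi\mapsto\eps\phi$. Suppose $\phi$ vanishes on both vectors of a basis. Then it is fixed by a sign change, so it vanishes on the two classes modulo $2$ of these vectors. By (\ref{markoff}) it is constant up to sign on the third class.

Put $r=(q,p)$ and $N=(p-1)/2$. Let $\Pi$ be the plane $\phi(1,0)=0$. On $\Pi$ we have $\phi(a+2,1)=-\phi(a,1)$. The functions $y=\phi(q,1)$ and $z=\phi(q+1,1)$ are coordinates on $\Pi$, and $\kappa=4-y^2-z^2$. We put $U=y^2$.

\begin{lemma}\label{Phi}
On $\Pi$ we have $\phi(r)=y\,\Phi(\kappa,U)$ for an integer polynomial $\Phi$ that is, up to sign, monic of degree $N$ in $U$. The roots of $\Phi(0,U)$ are simple and nonzero. On the line $z=0$ we have $\Phi=\pm1$.
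\end{lemma}

\begin{proof}
Sign changes show that $\phi(r)$ is odd in $y$ and even in $z$. By induction with (\ref{markoff}), the polynomial $\phi(a,b)$ has degree at most $|b|$ in $y$ and $z$. So $\Phi$ exists and has total degree at most $N$. The conic $\kappa=0$ is parametrized by the maps $\phi(a,b)=2\cos(a\pi/2+b\theta)$, and on it $\phi(r)=\pm T_p(y)$. This gives the first two statements. If $z=0$, then $\phi$ vanishes on a basis, and $\phi(r)=\pm y$.
\end{proof}

By the main theorem of \cite{Che}, the points of the curve $\Phi=0$ with $yz\neq0$ are exactly the irreducible $\PSL_2(\C)$-characters of the knot group. Here $\kappa$ is the square of the trace $x$ of a meridian, and $2-U$ is the trace of $ab^{-1}$ for the usual pair of meridians $a,b$. Thus
\[
Y(K)\colon\ \Phi(\kappa,U)=0,\qquad X(K)\colon\ \Phi(x^2,U)=0
\]
are the standard models used in \cite{Ril} and \cite{MPV}. The reducible characters on them are the points with $U=0$. By Lemma \ref{Phi}, both curves are reduced and are smooth above $\kappa=0$. Hence one is smooth if and only if the other is.

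Call a point of $\Pi(\Qbar)$ \emph{critical} if $yz\kappa\neq0$ there, and both $\phi(r)$ and its differential on $\Pi$ vanish. Every singular point of $Y(K)$ with $U\neq0$ comes from a critical point.

\subsection{Continued fractions}

To an expansion (\ref{expansion}) we attach the vectors
\[
v_0=(-1,0),\qquad v_1=(n_0,1),\qquad v_{i+1}=n_iv_i-v_{i-1}\quad(1\leq i\leq j).
\]
Consecutive vectors form bases, and $v_{j+1}=\pm r$. So expansions are the edge paths from $1/0$ to $q/p$ in the Farey graph. The \emph{weight} of an expansion is $\prod_{i\geq1}(|n_i|-1)$.

\begin{lemma}\label{count}
The reduced expansions of $q/p$ have total weight $p$. Those with $n_0=1$ have total weight $q$, and the others have $n_0=0$. The sum of weight times length over all reduced expansions is
\[
\Lambda=tp+\sum_{i=1}^t(a_i-2)P_iQ_i.
\]
\end{lemma}

\begin{proof}
The reduced expansions are the minimal edge paths of \cite{HT}, which are described as follows. Put $b_0=(1,0)$, $b_1=(0,1)$ and $b_{i+1}=a_ib_i+b_{i-1}$. Let $S\subset\{1,\dots,t\}$ contain no two consecutive integers. In the path $b_0,\dots,b_{t+1}$, replace each $b_i$ with $i\in S$ by the vectors $b_{i-1}+mb_i$ with $1\leq m<a_i$. The result is an expansion of length $t+\sum_{i\in S}(a_i-2)$. Up to sign, its entry at an inserted vector is $2$, and its entry at $b_i$ with $i\notin S$ is $a_i+\#(S\cap\{i-1,i+1\})$. The reduced expansions are those among these that have nonzero weight. (That there are no others also follows from the proof of Proposition \ref{branches}.)

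Let $A_i$ and $B_i$ be the total weights, for the sequence $a_1,\dots,a_i$, of the sets $S$ with $i\in S$ and with $i\notin S$. Put $A_0=0$ and $A_1=B_0=1$. Then
\[
B_i=(a_i-1)B_{i-1}+a_iA_{i-1},\qquad A_{i+1}=a_iB_{i-1}+(a_i+1)A_{i-1}.
\]
Put $P_0=0$, so that $P_{i+1}=a_iP_i+P_{i-1}$ and $P_{t+1}=p$. By induction, $A_i=P_i$ and $B_i=P_{i+1}-P_i$. So the total weight is $A_t+B_t=p$. By symmetry between left and right, the sets $S$ containing $i$ have total weight $P_iQ_i$. This gives the formula for $\Lambda$. Finally, $n_0=1$ exactly when $1\in S$, and $P_1Q_1=q$.
\end{proof}

\subsection{Heights}

Let $h$ be the absolute logarithmic Weil height. Fix a nonprincipal ultrafilter on the positive integers, and say that a property holds for \emph{most} $k$ if it holds on a member of the ultrafilter. Let $\Omega$ be the corresponding ultrapower of $\Qbar$. Its elements are sequences $\alpha=(\alpha^{(k)})_k$ of algebraic numbers, two sequences being identified if they agree for most $k$. It is an algebraically closed field containing $\Qbar$. We usually omit the index $k$, and limits are taken along the ultrafilter.

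Suppose $\beta\in\Omega$ is algebraic over $\Q(\alpha_1,\dots,\alpha_m)$. Then it is a root of a monic polynomial whose coefficients are fixed rational functions of the $\alpha_i$. Hence, for some constant $C$ and most $k$,
\begin{equation}\label{height}
h(\beta)\leq C\big(1+h(\alpha_1)+\dots+h(\alpha_m)\big).
\end{equation}

We use Bilu's theorem \cite{Bil} in the following form. Consider a sequence in $(\Qbar^*)^s$ whose heights tend to $0$, and which has only finitely many terms in any proper algebraic subgroup. Then its Galois orbits become equidistributed for the Haar measure on the compact torus $(S^1)^s$.

\begin{lemma}\label{free}
Let $n_1,\dots,n_j\in\Omega$ be given by sequences of integers and be algebraically independent over $\Q$. Let $\lam_1,\dots,\lam_m\in\Omega^*$ satisfy $\lim h(\lam_i)=0$. Then $n_1,\dots,n_j$ are algebraically independent over $\Q(\lam_1,\dots,\lam_m)$.
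\end{lemma}

\begin{proof}
Let $\lam=(\lam_1,\dots,\lam_s)$ be a maximal multiplicatively independent subfamily in $\Omega^*$, after renumbering. The other $\lam_i$ are algebraic over $\Q(\lam)$, and we may assume $s\geq1$. Suppose $R(\lam,n)=0$ for a nonzero integer polynomial $R$. For most $k$, the polynomial $R_k=R(\,\cdot\,,n^{(k)})$ is nonzero. It has rational coefficients, so it vanishes at all Galois conjugates of $\lam^{(k)}$.

Choose a sequence of such indices $k$, so that at the $i$-th of them $\lam^{(k)}$ has height below $1/i$ and satisfies no nontrivial multiplicative relation with exponents bounded by $i$. Scale each $R_k$ so that its largest coefficient has absolute value $1$. The degrees are bounded, so a subsequence converges to a nonzero polynomial $R_\infty$. By Bilu's theorem, every point of $(S^1)^s$ is a limit of conjugates of the $\lam^{(k)}$. So $R_\infty$ vanishes on $(S^1)^s$, which is absurd.
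\end{proof}

\section{A recursive model for the character varieties}\label{recursion}

Fix an expansion of length $j$, not necessarily reduced. For a Markoff map $\phi$ put
\[
u_i=\phi(v_i),\qquad w_i=\phi(v_i+v_{i+1})-\phi(v_i-v_{i+1}),\qquad \sigma_i=u_i^2-4,
\]
and for $1\leq i\leq j$ put $F_i=f_{n_i}(u_i)$ and $G_i=T_{n_i}(u_i)$. Each triple $(u_i,u_{i+1},w_i)$ is a system of coordinates on $\A^3$, and
\begin{equation}\label{weq}
w_i^2=\sigma_i\sigma_{i+1}-4\kappa.
\end{equation}
The plane $\Pi$ is given by $u_0=0$, and $\phi(r)=u_{j+1}$. On $\Pi$, the pair $(u_1,w_0/2)$ equals $(\pm y,\pm z)$ if $n_0\equiv q\pmod 2$, and $(\pm z,\pm y)$ otherwise.

\begin{lemma}
Let $1\leq i\leq j$. Write $u_i=\lam_i+\lam_i^{-1}$ and $s_i=\lam_i-\lam_i^{-1}$. Then
\begin{gather}
2u_{i+1}=G_iu_{i-1}-F_iw_{i-1},\qquad 2w_i=\sigma_iF_iu_{i-1}-G_iw_{i-1},\label{rec}\\
s_iu_{i+1}\pm w_i=\lam_i^{\pm n_i}(s_iu_{i-1}\mp w_{i-1}),\label{eigen}\\
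2(\sigma_i+\kappa)F_i=u_{i+1}w_{i-1}+u_{i-1}w_i,\label{Feq}\\
2\,du_{i+1}=G_i\,du_{i-1}-F_i\,dw_{i-1}+\sigma_i^{-1}(2n_iw_i+u_iF_iw_{i-1})\,du_i.\label{diff}
\end{gather}
Moreover, there is a polynomial function $c_i$ on $\A^3$ with
\begin{gather}
\sigma_ic_i=n_iw_{i-1}w_i-2\kappa u_iF_i,\label{ceq}\\
w_{i-1}\,du_{i+1}+w_i\,du_{i-1}=c_i\,du_i+F_i\,d\kappa.\label{jacobi}
\end{gather}
\end{lemma}

\begin{proof}
The sequence $\psi_m=\phi(mv_i-v_{i-1})$ satisfies $\psi_{m+1}+\psi_{m-1}=u_i\psi_m$, with $\psi_0=u_{i-1}$ and $\psi_1-\psi_{-1}=-w_{i-1}$. Hence $2\psi_m=T_m(u_i)u_{i-1}-f_m(u_i)w_{i-1}$. Since $u_{i+1}=\psi_{n_i}$ and $w_i=\psi_{n_i+1}-\psi_{n_i-1}$, we get (\ref{rec}), and (\ref{eigen}) is a restatement of it. Equation (\ref{Feq}) follows from (\ref{rec}) and (\ref{weq}). Equation (\ref{diff}) follows from (\ref{rec}) and (\ref{chebder}). Multiply (\ref{diff}) by $w_{i-1}$ and substitute
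\[
w_{i-1}\,dw_{i-1}=\sigma_iu_{i-1}\,du_{i-1}+\sigma_{i-1}u_i\,du_i-2\,d\kappa.
\]
This gives (\ref{jacobi}), with $c_i$ as in (\ref{ceq}). As $u_i$ is a coordinate, (\ref{jacobi}) shows that $c_i$ is a polynomial.
\end{proof}

On $\Pi$ consider the vector field
\[
H=w_0\,\partial_{u_1}-4u_1\,\partial_{w_0}=\pm2(z\,\partial_y-y\,\partial_z).
\]
It satisfies $H\kappa=0$. Put $e_i=Hu_i$. By (\ref{jacobi}),
\begin{equation}\label{erec}
e_0=0,\qquad e_1=w_0,\qquad w_{i-1}e_{i+1}+w_ie_{i-1}=c_ie_i.
\end{equation}

\begin{lemma}\label{growth}
Consider elements $n_i,u_i,w_i,F_i,c_i,e_i,\kappa$ of a field with a non-archimedean absolute value that is trivial on $\Q$. Put $\sigma_i=u_i^2-4$, and suppose that (\ref{weq}), (\ref{Feq}), (\ref{ceq}) and (\ref{erec}) hold. Assume that $|\kappa|>1$, that $|u_i|\leq1$ for all $i$, and that $|\sigma_i|=|n_i|=1$ for $1\leq i\leq j$. Then $|e_{j+1}|=|\kappa|^{(j+1)/2}$.
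\end{lemma}

\begin{proof}
Put $\rho=|\kappa|^{1/2}$. The first three equations give in turn $|w_i|=\rho$, $|F_i|\leq\rho^{-1}$ and $|c_i|=\rho^2$. Now (\ref{erec}) gives $|e_i|=\rho^i$ for $i\geq1$, by induction.
\end{proof}

\begin{lemma}\label{toral}
Suppose that at some point $u_0=u_{j+1}=0$, $u_1\neq0$ and $F_1=\dots=F_j=0$. Then $(n_1,\dots,n_j)$ is toral, provided its entries are nonzero.
\end{lemma}

\begin{proof}
We have $G_i=\pm2$, so $u_{i+1}=\pm u_{i-1}$. Thus $u_i=0$ for even $i$, and $u_i=\pm u_1$ for odd $i$. In particular $j$ is odd. For even $i$, the equation $f_{n_i}(0)=0$ says that $n_i$ is even. For odd $i$, the equation $f_{n_i}(u_1)=0$ says that $\lam_1^2\neq1$ and $\lam_1^{2n_i}=1$. As $u_1\neq0$, the order of $\lam_1^2$ is at least $3$.
\end{proof}

At a point of $\Pi$ with $yz\neq0$, the map $\phi$ does not vanish on any basis. Since $2\phi(v_i+v_{i+1})=u_iu_{i+1}+w_i$, it follows that at a critical point
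\begin{equation}\label{nonzero}
u_1w_0w_j\neq0,\qquad (u_{i-1},w_{i-1})\neq(0,0)\quad(1\leq i\leq j),\qquad du_j|_\Pi\neq0.
\end{equation}
The last statement holds because $du_{j+1}|_\Pi=0$, while $du_j$ and $du_{j+1}$ are independent on $\A^3$.

\section{Ideal points}\label{ideal}

A \emph{label} consists of a reduced expansion of $q/p$, a root $\zeta_i$ of $f_{n_i}$ for each $1\leq i\leq j$, and a square root $\iota$ of $-1$. We call the $\zeta_i$ its \emph{digits}. By Lemma \ref{count} there are $2p$ labels. We put $\tau=1/x$.

\begin{proposition}\label{branches}
For large $|x|$ and small $|\beta|$, the equations
\[
\kappa=x^2,\qquad \phi(r)=\beta y
\]
have exactly $2p$ solutions in $\Pi$, one for each label. On the solution attached to a label, the functions $u_i$ and $\tau w_0$ are holomorphic in $(\tau,\beta)$ near $(0,0)$, with values $\zeta_i$ and $2\iota$ there. The polynomial $\Phi(x^2,U)-\beta$ has $N$ distinct roots, and each comes from four solutions. The two remaining solutions have $y=0$. They belong to the labels whose digits are all zero, and the expansion of these labels has length $2\gamma$.
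\end{proposition}

\begin{proof}
Fix a reduced expansion and put $D_i=\tau w_i$. We solve the system
\begin{gather*}
D_0^2=-4-4\tau^2\sigma_1,\\
2\tau u_{i+1}=\tau G_iu_{i-1}-F_iD_{i-1},\qquad 2D_i=\tau\sigma_iF_iu_{i-1}-G_iD_{i-1}\qquad(1\leq i\leq j)
\end{gather*}
for $D_0,u_1,D_1,\dots,u_j,D_j$. Here $u_0=0$, and $\tau u_{j+1}$ stands for $\beta\tau y$, which is $\pm\beta\tau u_1$ or $\pm\beta D_0/2$. At $\tau=\beta=0$, a label gives the solution $D_0=2\iota$, $u_i=\zeta_i$, $D_i=\pm2\iota$. The Jacobian matrix at this solution is triangular with nonzero diagonal, because $f_{n_i}$ is separable. The implicit function theorem gives a unique holomorphic solution nearby.

Different labels give different points of $\Pi$. This is clear if the expansions agree. Otherwise let $i\geq0$ be the first index with $n_i\neq n_i'$. In a reduced expansion, each entry differs by less than $1$ from the tail of the continued fraction that it starts. So neither expansion ends at $i$, and $n_i'=n_i\pm1$. Hence $v'_{i+1}=v_{i+1}\pm v_i$. As $(\tau,\beta)\to(0,0)$, the function $\tau\phi(v_{i+1}')$ tends to $0$ on the second solution. On the first it equals $(\tau u_iu_{i+1}\pm D_i)/2$, which tends to $\pm\iota$.

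The equation $y(\Phi-\beta)=0$ has at most $2+4N=2p$ solutions on the conic $y^2+z^2=4-x^2$. So we have found them all, and $\Phi-\beta$ has $N$ distinct roots. On the two solutions with $y=0$, each $u_i$ is $0$ or $\pm z$. Since $z$ is unbounded, all digits are zero. Conversely, if all digits are zero, then $u_1=\dots=u_j=0$ solves the system for $\beta=0$. So $yz=0$, and $y=0$ by Lemma \ref{Phi}. The expansion in question has $n_1,\dots,n_j$ even, and the length of such an expansion is $2\gamma$ \cite[Chapter 12]{BuZ}.
\end{proof}

For $\beta=0$ we call these solutions the \emph{branches}. They are points of $\Pi$ over $\C((\tau))$.

\begin{lemma}\label{constant}
Let $Z\subset\Pi$ be an irreducible curve, not contained in $yz=0$, on which $\phi(r)$ vanishes. Suppose that $\phi(v)$ is constant on $Z$ for a vector $v$ that forms a basis with $(1,0)$ or with $r$. Then $K$ is toral.
\end{lemma}

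\begin{proof}
An element of $\mathrm{GL}_2(\Z)$ that sends $r$ to $(1,0)$ reverses the reduced expansions, up to sign, and the reverse of a toral sequence is toral. So we may assume that $v$ forms a basis with $(1,0)$. Then $y$ or $z$ is a nonzero constant on $Z$, so $\kappa$ is not constant and $Z$ contains a branch. On this branch $w_0$ is unbounded, so the constant coordinate is $\pm u_1$. If $u_{i-1}$ and $u_i$ are constant, then $u_i=\zeta_i$, so $F_i=0$ and $u_{i+1}=\pm u_{i-1}$ is constant. By induction all $F_i$ vanish, and Lemma \ref{toral} applies.
\end{proof}

\section{Smoothness and irreducibility of the character varieties}\label{smooth}

We first reduce irreducibility to smoothness. We then exclude critical points, when one twist region varies and when all of them vary. Finally we treat the reducible characters.

\begin{proposition}\label{irreducible}
If $K$ is not a torus knot and $X(K)$ is smooth, then $X(K)$ and $Y(K)$ are irreducible.
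\end{proposition}

\begin{proof}
Let $X_\beta$ be the curve $\Phi(x^2,U)=\beta$. We first show that $X_\beta$ is irreducible for general $\beta$. Since $q\neq1,p-1$, Lemma \ref{count} provides a label with $n_0\equiv q\pmod2$ whose digits are not all zero. For this label $y=\pm u_1$, so in the system of Proposition \ref{branches} the parameter $\beta$ occurs only in the product $\beta\tau$. By Hensel's lemma the system has a solution in $\C(\beta)[[\tau]]$. It has $y\neq0$, since otherwise it would be a branch with $y=0$. So $\Phi(x^2,U)-\beta$ has a root in $\C(\beta)[[\tau]]$.

This polynomial is irreducible over $\C(\beta)$, being linear in $\beta$. Its monic absolutely irreducible factors are therefore conjugate over $\C(\beta)$. They all have the root just found, so they coincide. Thus $X_\beta$ is irreducible for all but finitely many $\beta\in\C$.

By Proposition \ref{branches} there are $R$ and $\beta_0>0$ such that, for $|\beta|\leq\beta_0$, the map $x\colon X_\beta\to\C$ is an unramified covering over $|x|\geq R$. The set where $|x|\leq R$ and $|\Phi|\leq\beta_0$ is compact. Since $X(K)$ is smooth, we may shrink $\beta_0$ so that $\Phi$ is a submersion on this set. It is also a submersion on the part where $|x|=R$. By Ehresmann's theorem, $X(K)$ has as many connected components as the nearby curves $X_\beta$. So $X(K)$ is smooth and connected, hence irreducible, and its image $Y(K)$ is irreducible too.
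\end{proof}

\subsection{One long twist region}

\begin{lemma}\label{onevar}
Let $u,a,b$ be polynomials over $\Q$ on an affine space, and put $R_n=T_n(u)a-f_n(u)b$. The following holds for all but finitely many integers $n$. Let $\xi$ be a $\Qbar$-point at which $R_n$ and $dR_n$ vanish, while $du$ and $(a,b)$ do not. Then $\xi$ lies on a curve along which $u$ is constant and $R_n$ vanishes.
\end{lemma}

\begin{proof}
A sequence of counterexamples with distinct $n$ defines a transcendental element $n\in\Omega$ and a point $\xi$ over $\Omega$. Write $u=\lam+\lam^{-1}$ and $s=\lam-\lam^{-1}$. If $u(\xi)=\pm2$, then $2a=\pm nb$ at $\xi$. Otherwise the hypotheses say that, at $\xi$,
\begin{equation}\label{tangent}
\lam^{2n}=\mu,\qquad \frac{d\mu}{\mu}=2n\,\frac{d\lam}{\lam}\neq0,\qquad\text{where }\mu=\frac{b+sa}{b-sa}.
\end{equation}
In both cases $n$ is algebraic over $\Q(\xi)$. So $\xi$ is a generic point of an irreducible variety $Z$ over $\Qbar$ of positive dimension. Each derivation $\partial$ of $\Qbar(\xi)$ over $\Qbar$ defines a tangent vector at $\xi$.

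Suppose $u$ is not constant on $Z$. By (\ref{tangent}), every $\partial$ satisfies $\partial\mu/\mu=2n\,\partial\lam/\lam$. Hence $\mu$ is algebraic over $\Q(\lam)$, and so is $2n=(\lam/\mu)\,d\mu/d\lam$. By (\ref{height}) we have $2|n|h(\lam)=h(\mu)\leq C(1+h(\lam))$. So $\lim h(\lam)=0$, which contradicts Lemma \ref{free}.

Thus $u$ is constant on $Z$, and every $\partial$ satisfies $T_n(u)\partial a=f_n(u)\partial b$. The polynomials $T_n$ and $f_n$ have no common root, so $a\,\partial b=b\,\partial a$. Hence $[a:b]$ is constant on $Z$. For most $k$, then, $R_n$ vanishes on $Z$ and $\xi^{(k)}\in Z$. This contradicts the choice of the sequence.
\end{proof}

\begin{proposition}\label{critone}
Fix $n_1,\dots,n_{j-1}$. For all but finitely many $n_j$ that give a knot, either the knot is toral or there is no critical point.
\end{proposition}

\begin{proof}
Apply Lemma \ref{onevar} on $\Pi$ with $u=u_j$, $a=u_{j-1}$ and $b=w_{j-1}$, so that $R_{n_j}=2u_{j+1}$. Its hypotheses hold at a critical point by (\ref{nonzero}). Now use Lemma \ref{constant}.
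\end{proof}

\subsection{Many long twist regions}

\begin{proposition}\label{critmany}
For each $j\geq2$ there are a constant $C$ and a nonzero polynomial $P$ in $j$ variables with the following property. Suppose that $n=(n_1,\dots,n_j)$ defines a knot and is not toral, that $P(n)\neq0$, and that
\[
\min|n_i|\geq C\log\max|n_i|.
\]
Then there is no critical point.
\end{proposition}

\begin{proof}
Suppose not, and enumerate the nonzero integer polynomials in $j$ variables. For each $k$ choose a counterexample $n^{(k)}$, together with a critical point, such that none of the first $k$ polynomials vanishes at $n^{(k)}$ and $\min|n_i^{(k)}|\geq k\log\max|n_i^{(k)}|$. We obtain elements $n_i,u_i,w_i,\lam_i,F_i,G_i,c_i,e_i,\kappa$ of $\Omega$ that satisfy the relations of \S\ref{recursion}. The $n_i$ are algebraically independent over $\Q$. We have $\kappa\neq0$ and $u_0=u_{j+1}=e_{j+1}=0$, and (\ref{nonzero}) holds.

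Let $L_0$ and $L$ be the algebraic closures in $\Omega$ of $\Q(u_1,\dots,u_j)$ and of $L_0(\kappa)$. Then $\lam_i\in L_0$ and $w_i\in L$. For each $1\leq i\leq j$ there are two cases.
\begin{itemize}
\item[(a)] If $\sigma_i\neq0$, then one of $s_iu_{i-1}\mp w_{i-1}$ is nonzero. So $\lam_i^{n_i}\in L$ by (\ref{eigen}).
\item[(b)] If $\sigma_i=0$, then $2u_{i+1}=\pm2u_{i-1}\pm n_iw_{i-1}$ and $w_{i-1}^2=-4\kappa\neq0$. So $n_i\in L$ and $\kappa\in L_0(n_i)$.
\end{itemize}
In both cases $\lam_i^{n_i}$, $F_i$ and $G_i$ lie in $L$.

\emph{Step 1: $\kappa$ is algebraic over $L_0(n)$.} Suppose not. Then case (b) does not occur. There is a non-archimedean absolute value on $\Omega$ that is trivial on $L_0(n)$ and has $|\kappa|>1$. Lemma \ref{growth} gives $e_{j+1}\neq0$, a contradiction.

\emph{Step 2: the $n_i$ are algebraically independent over $L_0$.} By Step 1, each $\lam_i^{n_i}$ is algebraic over $\Q(\lam_1,\dots,\lam_j,n)$. Put $h(\lam)=\sum h(\lam_i)$. By (\ref{height}) there is a constant $C'$ such that, for most $k$,
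\[
\min|n_i|\cdot h(\lam)\leq\sum_i h(\lam_i^{n_i})\leq C'\big(1+h(\lam)+\log\max|n_i|\big).
\]
Hence $\lim h(\lam)=0$, and Lemma \ref{free} applies.

\emph{Step 3: $n_j$ lies in $L'=L(n_1,\dots,n_{j-1})$.} In case (b) for $i=j$ this is clear, so assume $\sigma_j\neq0$. For $i<j$, the values $f_{n_i}'(u_i)$ and $T_{n_i}'(u_i)$ lie in $L(n_i)$. This follows from (\ref{chebder}) in case (a), and in case (b) these values are polynomials in $n_i$. Differentiating (\ref{rec}), we see that $du_{j-1}$, $du_j$ and $dw_{j-1}$ have coefficients in $L'$ with respect to the basis $du_1,dw_0$ of covectors on $\Pi$. Since $du_{j+1}|_\Pi=0$, equation (\ref{diff}) shows that $n_jw_j\,du_j|_\Pi$ also has coefficients in $L'$. By (\ref{nonzero}) we get $n_j\in L'$.

\emph{Step 4: all $F_i$ vanish.} The transcendence degree of $L$ over $L_0$ is at most $1$. By Steps 2 and 3, it follows that $\kappa\notin L_0$ and that $n_1,\dots,n_{j-1}$ are algebraically independent over $L$. The first fact and (\ref{weq}) show that all $w_i$ are nonzero. The second shows that case (b) does not occur for $i<j$. So for $i<j$, by (\ref{ceq}), the element $c_i$ is a polynomial over $L$ of degree exactly $1$ in $n_i$. By (\ref{erec}), for $1\leq i\leq j$ the element $e_i$ is a polynomial over $L$ in $n_1,\dots,n_{i-1}$ of degree exactly $i-1$. In particular $e_1,\dots,e_j$ are linearly independent over $L$.

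Since $w_0\neq0$, there is a tangent vector $\eta$ to $\Pi$ with $\eta u_1=0$ and $\eta\kappa=1$. Put $\ell_i=\eta u_i$, so that $\ell_0=\ell_1=\ell_{j+1}=0$. By (\ref{jacobi}),
\[
w_{i-1}\ell_{i+1}+w_i\ell_{i-1}=c_i\ell_i+F_i.
\]
Put $W_i=(e_i\ell_{i+1}-e_{i+1}\ell_i)/w_i$. Combining the last equation with (\ref{erec}) gives $W_i-W_{i-1}=F_ie_i/(w_{i-1}w_i)$. As $W_0=W_j=0$, we obtain
\[
\sum_{i=1}^j\frac{F_i}{w_{i-1}w_i}\,e_i=0.
\]
The coefficients of this relation lie in $L$, so all $F_i$ vanish.

By Lemma \ref{toral}, the sequence $n^{(k)}$ is toral for most $k$. This is a contradiction.
\end{proof}

\subsection{Reducible characters}

We denote by a dot the derivative with respect to $y$ along the line $y=0$ in $\Pi$. Put
\[
\Delta(z)=\dot u_{j+1}=\Phi(4-z^2,0)\in\Z[z].
\]
This is a form of the Alexander polynomial. It makes sense for any integer sequence with $p$ odd, including $p=1$, and up to sign it depends only on $q/p$ modulo $1$. We have $\Delta(0)=\pm1$. If $\Delta$ is separable, then $Y(K)$ is smooth at all points with $U=0$.

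Call a vector \emph{null} if it is congruent to $(1,0)$ or $r$ modulo $2$. At least one vector of each basis is null. On the line $y=0$, the map $\phi$ is $0$ on null vectors and $\pm z$ on the others. If $v$ is not null, then $\phi(v)$ is even in $y$, so $\dot\phi(v)=0$. Likewise $\dot\kappa=0$.

\begin{lemma}\label{affine}
Suppose that $v_l$ is null, where $1\leq l\leq j$. Fix the entries $n_i$ with $i\neq l$ and the parity of $n_l$, and write $n_l=n_l'+2m$ with $n_l'\in\{0,1\}$. Then there are $A,B\in\Z[z]$, independent of $m$, with $\pm\Delta=A+mB$.
\end{lemma}

\begin{proof}
On the line $y=0$ we have $u_l=0$. The numbers $(-1)^mf_{n_l}(0)$ and $(-1)^mT_{n_l}(0)$ do not depend on $m$. By (\ref{rec}) and (\ref{chebder}), the pair $(-1)^m(u_{l+1},w_l)$ is independent of $m$ on this line, and $(-1)^m(\dot u_{l+1},\dot w_l)$ is an affine function of $m$. Now $u_{j+1}$ is a polynomial in $u_l,u_{l+1},w_l$ that does not depend on $m$. Negating $u_{l+1}$ and $w_l$ is a sign change, so it multiplies this polynomial by $\pm1$. The chain rule gives the lemma.
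\end{proof}

\begin{proposition}\label{redone}
Fix $n_1,\dots,n_{j-1}$. Then $\Delta$ is separable for all but finitely many $n_j$ that give a knot.
\end{proposition}

\begin{proof}
Fix the parity of $n_j$. Suppose first that $v_j$ is null. Then $w_j=\pm2z$ on the line $y=0$, and by (\ref{diff}) we have $B=\pm z\dot u_j$ in Lemma \ref{affine}. A common root of $A$ and $B$ is nonzero, because $\Delta(0)\neq0$. At such a root $\dot u_j=\dot u_{j+1}=\dot\kappa=0$, and so $\dot w_j=0$ by (\ref{weq}). This is impossible, since $u_j,u_{j+1},w_j$ are coordinates. Thus $A$ and $B$ are coprime, and $A+mB$ is separable unless $-m$ is one of the finitely many critical values of $A/B$.

If $v_j$ is not null, then $u_j=\pm z$ and $\dot u_j=0$, so
\[
2\Delta=T_{n_j}(u_j)\,\dot u_{j-1}-f_{n_j}(u_j)\,\dot w_{j-1}.
\]
The polynomials $\dot u_{j-1}$ and $\dot w_{j-1}$ have no common root, since $u_{j-1},u_j,w_{j-1}$ are coordinates. Now apply Lemma \ref{onevar} on the $z$-line.
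\end{proof}

\begin{proposition}\label{redmany}
Fix $j\geq0$. The number of integer sequences of length $j$ with all $|n_i|\leq M$, with $p$ odd, and with $\Delta$ inseparable is $O(M^{j-1/3})$.
\end{proposition}

\begin{proof}
For $j=0$ we have $\Delta=\pm1$, and for $j=1$ we have $\Delta=\pm f_{n_1}(z)$. Both are separable. Let $j\geq2$ and use induction. Fix the parities of the $n_i$, choose $l\in\{j-1,j\}$ with $v_l$ null, and write $\pm\Delta=A+mB$ as in Lemma \ref{affine}.

Up to sign, $A$ is the polynomial $\Delta$ of the sequence with $n_l$ replaced by $n_l'$. If $n_l'=1$, we may delete $v_l$ from the path. This gives a sequence of length $j-1$, in which the neighbours of $n_l$ have changed by $1$. If $n_l'=0$, then $v_{l+1}=-v_{l-1}$, and we may delete two vectors. This gives a sequence of length $j-2$, with entries bounded by $2M$, and each such sequence arises $O(M)$ times. By induction, $A$ is inseparable for only $O(M^{j-4/3})$ choices of the entries $n_i$ with $i\neq l$. These contribute $O(M^{j-1/3})$ sequences.

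It remains to show that if $A$ is separable, then $A+mB$ is inseparable for only $O(M^{2/3})$ integers $m$. Put $W=AB'-A'B$. If $W=0$, then $B$ is a constant multiple of $A$, and there is nothing to prove. Otherwise, a multiple root of $A+mB$ is a root of $W$. Since $A$ and $A'$ do not both vanish at it, this root determines $m$, and conjugate roots determine the same $m$. So it suffices to bound the number of distinct irreducible factors of $W$.

On the line $y=0$, the Jacobian matrix of each step (\ref{rec}) has entries of degree $O(M)$ in $z$, bounded by $O(M^3)$ on $[-2,2]$. Using Markov's inequality for the derivatives, we find that $W$ has degree $O(M)$ and is bounded by $M^{O(1)}$ on $[-2,2]$. So $\lam^{\deg W}W(\lam+\lam^{-1})$ is an integer polynomial of degree $O(M)$ and Mahler measure $M^{O(1)}$. Since the $d$-th cyclotomic polynomial has degree at least $\sqrt{d/2}$, there are $O(M^{2/3})$ distinct cyclotomic factors. By Dobrowolski's theorem \cite{Dob}, every other nonconstant irreducible factor has logarithmic Mahler measure $\gg(\log M)^{-3}$. So there are $O(\log^4M)$ of those.
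\end{proof}

\section{Genera of the character varieties}\label{genera}

\begin{proof}[Proof of Theorem \ref{mainone}]
For an element of $\C((\tau))$, write $\deg$ for its pole order at $\tau=0$. We first compute the degree $E$ in $x$ of the discriminant of $\Phi(x^2,U)$ with respect to $U$.

Put $e=H\phi(r)$. By Proposition \ref{branches} and Lemma \ref{growth}, we have $\deg e=j+1$ on a branch whose expansion has length $j$. By Lemma \ref{count}, the sum of $\deg e$ over all branches is $2(\Lambda+p)$.

On the two branches with $y=0$ we have $e=\pm2z\,\Phi(x^2,0)$ and $\deg e=2\gamma+1$. Hence $\Phi(x^2,0)$ has degree $2\gamma$. On the other $4N$ branches,
\[
e=\pm4y^2z\,\frac{\partial\Phi}{\partial U}.
\]
The product of $U$ over the $N$ roots of $\Phi$ is $\pm\Phi(x^2,0)$. The product of $z^2=4-x^2-U$ over these roots is $\pm1$, by Lemma \ref{Phi}. So over these $4N$ branches, $\deg y^2$ sums to $8\gamma$ and $\deg z$ sums to $0$. Therefore $4E=2(\Lambda+p)-2(2\gamma+1)-8\gamma$, that is,
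\[
E=\frac{\Lambda+p-1}{2}-3\gamma.
\]

The degree of the discriminant equals $2\delta$ plus the total ramification of the normalization over the affine line. The map $x$ has degree $N$ on $X(K)$ and is unramified over infinity, by Proposition \ref{branches}. The Riemann--Hurwitz formula gives $2g_X-2=E-2N$. Hence $g_X=(\Lambda-p+5-6\gamma)/4$, which is the first formula.

For $Y(K)$ we use the map $\kappa$, for which the discriminant has degree $E/2$. Let $\nu'$ be the number of roots $U\in\C((\tau))$ of $\Phi$ that are even in $x$. The other roots are paired by $x\mapsto-x$, and each pair is a simple ramification point over infinity. So
\[
2g_Y-2=\frac E2+\frac{N-\nu'}2-2N=g_X-1-\frac{N+\nu'}2.
\]
It remains to show that $\nu'=\nu$.

The substitution $x\mapsto-x$ acts on labels by negating $\iota$. A sign change $\eps$ multiplies $\zeta_i$ by $\eps(v_i)$, and $\iota$ by $\eps(v_0+v_1)$. So a label with $y\neq0$ gives an even root exactly when there is an $\eps$ with $\eps(v_0)=-\eps(v_1)$ and $\eps(v_i)\zeta_i=\zeta_i$ for $1\leq i\leq j$. Suppose there is one. If $\eps(v_i)=-1$, then $\zeta_i=0$ and $n_i$ is even. So for every $i$ we have $\eps(v_{i+1})=\eps(v_i)^{n_i}\eps(v_{i-1})=\eps(v_{i-1})$, and the signs $\eps(v_i)$ alternate. Hence all digits of even index vanish, or all digits of odd index vanish. Conversely, either of these conditions provides such an $\eps$.

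The two sums in the definition of $\nu$ count the expansions with digits that satisfy these two conditions. Only the choice with all digits zero satisfies both, and it has $y=0$. This leaves $2\nu$ choices, hence $4\nu$ labels, hence $\nu$ roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintwo}]
By Propositions \ref{critone} and \ref{redone}, for all but finitely many $n_j$ either $K$ is toral or both curves are smooth. Torus knots are toral, so Proposition \ref{irreducible} gives irreducibility in the second case. Now apply Theorem \ref{mainone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthree}]
Let $C$ and $P$ be as in Proposition \ref{critmany}. Only $O(M^{j-1}\log M)$ sequences have $P(n)=0$ or $\min|n_i|<3+C\log M$. Discard these, and also the $O(M^{j-1/3})$ sequences of Proposition \ref{redmany}. For the remaining ones, both curves are smooth. The reduced expansions of a torus knot have length one or have all entries equal to $\pm2$, so $K$ is not a torus knot. Now apply Proposition \ref{irreducible} and Theorem \ref{mainone}.
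\end{proof}

\section{Volumes}\label{volumes}

Since $a_iP_iQ_i\leq p$, Theorem \ref{mainone} gives $g_X<tp/2$ for every two-bridge knot. For long twist regions we can be precise.

\begin{proof}[Proof of Corollary \ref{volume}]
By Proposition \ref{irreducible} and Theorem \ref{mainone}, the curve $Y(K)$ is irreducible of genus $g_Y$. As $\min a_i\to\infty$, we have $p\sim a_1\cdots a_t$ and $a_iP_iQ_i\sim p$. The description of the reduced expansions in Lemma \ref{count} gives $2\gamma\leq\sum a_i=o(p)$. Hence $g_X/p\to(2t-1)/4$.

The expansion with $S=\emptyset$ has weight $\prod(a_i-1)\sim p$, so all the others have total weight $o(p)$. This expansion contributes at most $2p/(\min a_i-1)$ to the sums that define $\nu$. Hence $\nu=o(p)$, and $g_Y/p\to(t-1)/4$.

On the other hand, the complement of $K$ is a Dehn filling of the complement of an augmented link, with one crossing circle for each twist region. That link complement has volume $2(t-1)v_8$ \cite[Appendix B]{GF}. By Thurston's hyperbolic Dehn filling theorem, $\mathrm{vol}(S^3\setminus K)$ tends to this number.
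\end{proof}

\end{document}
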